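\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Doubled surfaces and the range of\\ Johnson's higher invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\bwedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

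\begin{document}
\maketitle

\begin{abstract}
Let $\I_{g,\ast}$ be the Torelli group of a genus $g$ surface with a marked point, and let $H$ be the rational first homology of the surface. Johnson defined invariants $\tau_i\colon H_i(\I_{g,\ast},\Q)\to\bwedge^{i+2}H$ and asked whether they are isomorphisms. Church and Farb showed that $\tau_i$ is not injective for $2\le i<g$, and found up to three irreducible summands in its image.

We prove that $\tau_i$ is surjective for all $1\le i\le g-2$, and also for $i=g-1$ when $g$ is even. Recent calculations of stable cohomology give surjectivity only for $i$ up to about $g/4$. We also prove that for every $i\ge g$ the map $\tau_i$ vanishes on all cycles coming from the surface with one boundary component. Finally, we show that $\tau_i$ is not injective for $2\le i<4g/3$. Along the way we find that the even Miller--Morita--Mumford class $\kappa_k$ is nonzero on the Torelli group of a closed surface as soon as $g\ge 2k+2$.
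\end{abstract}

\section{Introduction}

Fix a closed oriented surface $S_g$ of genus $g\ge2$. All homology and cohomology is rational unless other coefficients are shown, and $H=H_1(S_g)$. The \emph{Torelli group} $\I_g$ is the kernel of the action of the mapping class group $\Mod_g$ on $H$. We write $\I_{g,\ast}$ and $\I_{g,1}$ for its versions with one marked point and with one boundary component.

\para{Johnson's invariants}
An $i$--cycle in $\I_{g,\ast}$ determines a family of pointed surfaces, whose total space is an $(i+2)$--cycle. The Abel--Jacobi maps of the fibers assemble into a map $J$ from this total space to the torus $T^{2g}$. Taking the image of the total space, Johnson \cite{Jo} obtained $\Sp(2g,\Z)$--equivariant maps
\[\tau_i\colon H_i(\I_{g,\ast})\to H_{i+2}(T^{2g})=\bwedge^{i+2}H,\qquad 0\le i\le 2g-2.\]
For $g\ge 3$ he showed that $\tau_1$ is an isomorphism, and he asked about the other $\tau_i$.

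Let $V_m$ be the $m$th fundamental representation of $\Sp(2g,\Q)$, with $V_0$ trivial. The target of $\tau_i$ contains $V_m$ exactly once for each pair $m,j\ge 0$ with $m+2j=i+2$ and $m+j\le g$, and it has no other summands. Church and Farb \cite{CF} proved that $\tau_i$ is not injective for $2\le i<g$. They also proved that its image contains $V_{i+2}$ for $1\le i\le g-2$, contains $V_i$ for $1\le i\le g-1$, and contains $V_{i-2}$ for even $2\le i\le g$. This accounts for the summands with $j\le 1$ and for some with $j=2$. Lindell \cite{Li} later showed that the Johnson homomorphism detects no representation of weight less than $i$ on abelian $i$--cycles of disjoint bounding pair maps, so the other summands call for a different source of cycles.

The best results so far come from stable cohomology. Gaifullin \cite{Ga2} recently proved that $H_k(\I_g)$ is finite-dimensional and algebraic for $k\le g-2$. This made unconditional the presentation of $H^*(\I_{g,1})$ due to Kupers and Randal-Williams \cite{KRW}, which holds in degrees at most $(g-4)/4$; see \cite{Ga2} for the corrected range. Gaifullin also computed the $\Sp$--invariant cohomology in degrees at most $(2g-2)/3$. From these results one can read off that $\tau_i$ is surjective for $1\le i\le (g-4)/4$. Our main theorem goes well beyond the range in which the cohomology is known.

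\begin{theorem}\label{thm:surj}
The map $\tau_i$ is surjective for all $1\le i<2\lfloor g/2\rfloor$. For $i=2\lfloor g/2\rfloor$, its image contains $V_{i+2-2j}$ for every even $j$ with $2\le j\le i/2+1$.
\end{theorem}

For even $g$ this gives surjectivity for all $1\le i<g$. That range cannot be enlarged for all even $g$, since $\tau_4$ is not surjective in genus $4$ (see \S\ref{sec:setup}).

\para{Surfaces with boundary}
Our second result shows that the behavior of $\tau_i$ changes in degree $g$, for every $g$. Let $K\in H^2(\I_{g,\ast})$ be the Euler class of the cotangent line at the marked point. Let $\widehat{\tau}_i$ be the composition of $\tau_i$ with $H_i(\I_{g,1})\to H_i(\I_{g,\ast})$. The cycles of \cite[Theorem 3.4]{CF} show that $\widehat\tau_i\ne0$ for $i<g$.

\begin{theorem}\label{thm:vanish}
Let $i\ge g$. Then $\tau_i(\sigma)=0$ for every $\sigma\in H_i(\I_{g,\ast})$ with $K^{i-g+1}\cap\sigma=0$. In particular $\widehat\tau_i=0$ for all $i\ge g$. Thus $\widehat\tau_i$ is nonzero if and only if $i<g$.
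\end{theorem}

\para{The kernel}
We also extend the range in which $\tau_i$ is known to have a kernel.

\begin{theorem}\label{thm:kernel}
For $g\ge3$, the map $\tau_i$ is not injective for any $2\le i<4g/3$.
\end{theorem}

\para{Miller--Morita--Mumford classes}
The odd classes $\kappa_1,\kappa_3,\dots$ vanish on $\I_g$. Morita conjectured that the even ones survive in large genus, and Gaifullin \cite{Ga2} proved this, with $\kappa_k\neq0$ for $g\ge 3k+1$. Our proofs give the following.

\begin{corollary}\label{cor:mmm}
Let $k\ge2$ be even. Then $\kappa_k\ne0$ in $H^{2k}(\I_g)$ for all $g\ge 2k+2$. On the other hand, $\kappa_k=0$ in $H^{2k}(\I_{g,1})$ for all $g\le 2k$.
\end{corollary}

For $k=2$ the first bound is optimal, because $\kappa_2$ is a multiple of $\kappa_1^2$ when $g\le5$ \cite{Fa}.

\para{What remains open}
The results above suggest the following.

\begin{question}\label{q}
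Is $\tau_i$ surjective for all $1\le i<g$, and zero for all $i>g$?
\end{question}

We do not settle this. Theorem~\ref{thm:surj} answers the first half for even $g$, but for odd $g$ it misses some summands in the single degree $i=g-1$. Theorem~\ref{thm:vanish} answers the second half only for cycles killed by $K^{i-g+1}$. We also leave injectivity open for $4g/3\le i\le 2g-4$. It fails in the two remaining degrees $2g-3$ and $2g-2$, since $H_{2g-3}(\I_g)$ is infinite-dimensional \cite{Ga1}.

\para{Methods and related work}
The classes dual to $\tau_i$ are twisted Miller--Morita--Mumford classes in the sense of Kawazumi \cite{Kaw}. Gaifullin's theorem, combined with Borel's as in \cite{KRW}, lets us test such classes on any surface bundle whose odd $\kappa$ classes vanish. Our test bundle is the fiberwise \emph{double} of the universal surface of genus about $g/2$. The vanishing of odd classes in the presence of a reflection is well known; see \cite{ERW}. The new point is that on the double our classes become sums of intersection numbers of one sign, when paired with Faber's class $\lambda_h\lambda_{h-1}$ \cite{Fa}. No stability theorem for mapping class groups is used, which is why the range improves.

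Theorem~\ref{thm:vanish} is an analogue, for families, of vanishing theorems for cycles on a single Jacobian due to Colombo--van Geemen \cite{CvG}, Voisin \cite{Vo} and Moonen--Yin \cite{MY}. Its proof pushes forward relations from a bundle of linear systems, in the manner of Faber \cite{Fa}. Theorem~\ref{thm:kernel} adds simply intersecting pair maps to the ring of bounding pairs used in \cite{CF}. Only Theorem~\ref{thm:surj} and the first half of Corollary~\ref{cor:mmm} depend on the preprint \cite{Ga2}.

\para{Outline of paper}
In \S\ref{sec:setup} we describe the dual of $\tau_i$ as a fiber integral and compute it on the trivial summand. In \S\ref{sec:tools} we prove the criterion for testing classes, construct the doubled bundles, and establish positivity. Section~\ref{sec:euler} proves Theorem~\ref{thm:vanish}. The other results are proved in \S\ref{sec:image}.

\section{Setup and first examples}\label{sec:setup}

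\para{Fiber integrals}
Let $\pi\colon E\to B$ be an oriented $S_g$--bundle. Let $K\in H^2(E)$ be minus the Euler class of the vertical tangent bundle, and put $\kappa_k=\pi_!(K^{k+1})$. We write $(p,q)$ for a point of $E^2=E\times_BE$. This space carries the two pullbacks $K_p,K_q$ of $K$ and the class $\Delta$ of the diagonal. We write $\int_p\colon H^n(E^2)\to H^{n-2}(E)$ for integration over $p$, and $\iint=\pi_!\int_p$.

Regard $H$ as a local system. The bundle $E^2\to E$ given by $(p,q)\mapsto q$ has the diagonal as a section. Hence there is a unique class
\[\delta\in H^1(E^2;H)\]
which vanishes on the diagonal and restricts on each fiber to the identity in $H^1(S_g;H)=\operatorname{End}(H)$. For each $\Sp$--subrepresentation $W\subset\bwedge^nH^*$, the $n$th power of $\delta$ gives a class $\delta_W\in H^n(E^2;W^*)$. If $w\in W$ is fixed by the monodromy of $E$, then pairing with $w$ gives an ordinary class $\delta(w)\in H^n(E^2)$. We normalize so that $\delta(w\wedge w')=\delta(w)\delta(w')$.

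Now take $B$ to be the Torelli space $\T_g$, a $K(\I_g,1)$. Then $E=\T_{g,\ast}$ is a $K(\I_{g,\ast},1)$, and $E^2\to E$ is the universal pointed surface. Here the monodromy on $H$ is trivial and $\delta(w)=J^*w$ for all $w$. So the dual of $\tau_i$ is
\begin{equation}\label{eq:dual}
\tau_i^*\colon\bwedge^{i+2}H^*\to H^i(\I_{g,\ast}),\qquad \tau_i^*(w)=\int_p\delta(w).
\end{equation}

Let $\theta\in\bwedge^2H^*$ be the intersection form. Let $P^m\subset\bwedge^mH^*$ be the span of all products of $m$ vectors from an isotropic subspace, so that $P^m\cong V_m$. The Lefschetz decomposition reads
\[\bwedge^{i+2}H^*=\bigoplus_{m+2j=i+2,\ m+j\le g}\theta^jP^m.\]
The summands are irreducible and pairwise nonisomorphic, also under the Zariski dense subgroup $\Sp(2g,\Z)$. Hence \emph{the image of $\tau_i$ contains $V_m$ if and only if $\tau_i^*$ is nonzero on $\theta^jP^m$}.

\para{Powers of the intersection form}
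For every surface bundle we have Morita's formula (\cite{Mo}; see also \cite[Theorem 1]{HR})
\begin{equation}\label{eq:morita}
\delta(\theta)=\Delta+s,\qquad\text{where } s=\tfrac12(K_p+K_q).
\end{equation}
If $w$ is invariant and has positive degree, then $\delta(w)$ vanishes on the diagonal, so $\Delta\cdot\delta(w)=0$. For such $w$ and for $j\ge1$ it follows that
\begin{equation}\label{eq:powers}
\delta(\theta^jw)=s^j\delta(w),\qquad \delta(\theta^j)=s^j+\Delta s^{j-1}.
\end{equation}
Integrating the second formula over $p$ gives
\begin{equation}\label{eq:trivial}
\tau_{2k}^*(\theta^{k+1})=K^k+2^{-k-1}\sum_{a=1}^{k+1}\binom{k+1}{a}\kappa_{a-1}K^{k+1-a}.
\end{equation}

\para{Computing \boldmath$\tau_2$ and $\tau_4$ on the trivial summand}
Since $\kappa_0=2g-2$ and $\kappa_1$ vanishes on $\I_g$, formula \eqref{eq:trivial} gives $\tau_2^*(\theta^2)=gK$. Thus
\begin{equation}\label{eq:tau2}
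\pi_!\,\tau_2^*(\theta^2)=g(2g-2)\neq0.
\end{equation}
In genus $4$, the relations of \cite{PPZ} include $720K^2-120\kappa_1K+360\kappa_2-25\kappa_1^2=0$ on the universal curve. On $\I_{4,\ast}$ this becomes $2K^2+\kappa_2=0$. Multiplying by $K$ and applying $\pi_!$ gives $8\kappa_2=0$, and so $K^2=0$ as well. By \eqref{eq:trivial} we get $\tau_4^*(\theta^3)=0$. Hence $\tau_4$ is not surjective in genus $4$.

\section{Tools for computing $\tau_i$}\label{sec:tools}

This section supplies three tools. The first replaces Torelli bundles by a larger class of bundles. The second produces bundles in this class, and the third evaluates cohomology classes on them.

\para{Testing classes outside the Torelli group}
Put $G=\Sp(2g,\Z)$ with $g\ge3$. A representation of $G$ is \emph{algebraic} if it is finite-dimensional and extends to the algebraic group $\Sp_{2g}$. We use two theorems.

\begin{enumerate}
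\item[(A)] (Gaifullin \cite{Ga2}.) For $k\le g-2$, the representation $H^k(\I_g)$ is algebraic.
\item[(B)] (Borel \cite{Bo}, with the range of Tshishiku \cite{Ts}; see \cite[\S1.1 and \S2.1]{KRW}.) There are classes $x_2,x_6,x_{10},\ldots\in H^*(G)$ such that, for every algebraic $W$, the map
\[\Q[x_2,x_6,\ldots]\otimes W^G\to H^*(G;W)\]
is an isomorphism in degrees less than $g$. The class $x_{2k}$ pulls back to a multiple of $\kappa_k$ in $H^{2k}(\Mod_g)$.
\end{enumerate}

\begin{proposition}\label{prop:test}
Let $W$ be algebraic, let $n\le g-2$, and suppose that $\alpha\in H^n(\Mod_g;W)$ restricts to zero on $\I_g$. Then $\alpha$ vanishes on the base $B$ of every $S_g$--bundle whose classes $\kappa_1,\kappa_3,\ldots$ are all zero.
\end{proposition}

\begin{proof}
Let $A$ be the product of the spaces $K(\Q,2k)$ over odd $k$ with $2k<g$. The classes $x_{2k}$ define a map $BG\to A$. Let $Z$ and $X$ be the homotopy fibers of $BG\to A$ and of $B\Mod_g\to A$.

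We claim that $H^b(Z;W')=0$ for $0<b\le g-2$ and every algebraic $W'$. Since $A$ is simply connected, $Z$ is connected and $\pi_1(Z)\to G$ is onto. Thus $H^0(Z;W')=(W')^G$. Suppose that the claim holds in positive degrees below $b$. The Serre spectral sequence of $Z\to BG\to A$ then gives an exact sequence
\begin{multline*}
H^b(A)\otimes (W')^G\to H^b(G;W')\to H^b(Z;W')\\ \to H^{b+1}(A)\otimes (W')^G\to H^{b+1}(G;W').
\end{multline*}
The first and last maps are isomorphisms by (B). So the middle term is zero, which proves the claim.

The fibration $B\I_g\to X\to Z$ is pulled back from $B\I_g\to B\Mod_g\to BG$. Its spectral sequence has $E_2^{a,b}=H^a(Z;H^b(\I_g)\otimes W)$. By (A) and the claim, this group is zero when $a+b=n$ and $a>0$. Hence $H^n(X;W)\to H^n(\I_g)\otimes W$ is injective, and so $\alpha$ pulls back to zero on $X$.

Finally, the hypothesis on the bundle says that $B\to B\Mod_g\to A$ is null-homotopic. The classifying map of the bundle therefore lifts to $X$.
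\end{proof}

\para{Doubling}
Fix $h\ge2$ and $r\ge1$. Let $B$ be the classifying space of the mapping class group of $S_h$ with $r$ ordered marked points, so that $H^*(B)=H^*(\M_{h,r})$. Let $C\to B$ be the universal $S_h$--bundle, with its disjoint sections $n_1,\dots,n_r$. Put
\[\psi=K+[n_1]+\dots+[n_r]\in H^2(C).\]
Replacing each section by its circle of tangent directions gives a bundle $\Sigma\to B$ of compact surfaces with $r$ boundary components. Glue two copies $\Sigma_+$ and $\Sigma_-$ of $\Sigma$ along their boundaries by the identity, reversing the orientation of the fibers of $\Sigma_-$. The result is the \emph{double} $E\to B$, an oriented bundle of closed surfaces of genus
\[g=2h+r-1.\]
Folding $E$ onto $\Sigma$ and collapsing the boundary circles gives a fiberwise map $f\colon E\to C$.

\begin{proposition}\label{prop:double}
For $a\ge0$ and $u\in H^*(C)$ we have
\begin{equation}\label{eq:fold}
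\pi_!(K^af^*u)=\big(1-(-1)^a\big)\,\pi_!(\psi^au),
\end{equation}
and the same holds after any base change. In particular the odd $\kappa$ classes of $E$ vanish, and on each fiber $f^*H^1(S_h)$ is an isotropic subspace of $H^1(S_g)$.
\end{proposition}

\begin{proof}
The reflection of $E$ preserves $f$ and reverses the orientation of the fibers. So $\pi_!f^*u=0$, which is the case $a=0$.

The rotation vector field along $\partial\Sigma$ is a nowhere zero section of the vertical tangent bundle there. It defines a relative Euler class, which we call
\[-\widetilde\psi\in H^2(\Sigma,\partial\Sigma)=H^2(C,\textstyle\bigcup n_l).\]
In a complex coordinate $z$ centered at $n_l$, this vector field is $iz\,\partial/\partial z$. That is a local generator of the vertical tangent bundle twisted by $-n_l$. Hence $\widetilde\psi$ maps to $\psi$ in $H^2(C)$.

Let $\iota_\pm\colon H^*(\Sigma,\partial\Sigma)\to H^*(E)$ be extension by zero from $\Sigma_\pm$. Since $\Sigma_-$ has the reversed orientation, we have $K=\iota_+\widetilde\psi-\iota_-\widetilde\psi$ on $E$, and $\pi_!\iota_\pm=\pm\pi_!$. Classes extended from opposite sides have zero product. So for $a\ge1$,
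\[K^af^*u=\iota_+(\widetilde\psi^au)+(-1)^a\iota_-(\widetilde\psi^au),\]
and \eqref{eq:fold} follows. The whole argument is compatible with base change.

The last two assertions are the case $u=1$ with $a$ even, and the case $a=0$ over a point.
\end{proof}

Applying \eqref{eq:fold} first in $p$ and then in $q$, we get for $u\in H^*(C\times_BC)$ that
\begin{equation}\label{eq:fold2}
\iint K_p^aK_q^b\,(f\times f)^*u=
\begin{cases}4\iint\psi_p^a\psi_q^b\,u&\text{if $a$ and $b$ are both odd,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\para{Positivity}
Let $\Theta=\Delta+\frac12(K_p+K_q)$ on $C\times_BC$. For $a,b,c\ge0$ with $a+b+c=h+1$, set
\[I(a,b,c)=\iint\psi_p^a\psi_q^b\,\Theta^c\in H^{2h-2}(\M_{h,r}).\]

\begin{proposition}\label{prop:positive}
There is a linear functional $\ell$ on $H^{2h-2}(\M_{h,r})$ such that $\ell(I(a,b,c))\ge0$ for all $a,b,c$, with strict inequality when $a\ge1$ and $b=1$.
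\end{proposition}

\begin{proof}
Let $\lambda_k$ be the Chern classes of the Hodge bundle on $\Mbar_{h,r}$, and let $\psi_{n_l}$ be the cotangent class at $n_l$. Put
\[\Lambda=\lambda_h\lambda_{h-1}\,\psi_{n_2}\cdots\psi_{n_r}.\]
This class has complex codimension $2h+r-2=\dim\Mbar_{h,r}-(h-1)$.

We claim that $\Lambda$ vanishes on the normalization of every boundary divisor. The class $\lambda_h\lambda_{h-1}$ does so unless the divisor has a rational tail \cite{Fa}. If the tail carries $k$ markings, then its moduli space has dimension $k-2$, while $\Lambda$ has at least $k-1$ cotangent factors on the tail. This proves the claim.

A class on $\Mbar_{h,r}$ that vanishes on $\M_{h,r}$ is a sum of pushforwards from these normalizations \cite[Corollaire 8.2.8]{De}. So $\ell(\gamma)=\int\overline\gamma\,\Lambda$ is well defined for those $\gamma$ that admit an extension $\overline\gamma$ to $\Mbar_{h,r}$. Extend $\ell$ linearly to the whole group.

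Now work on $\Mbar_{h,r+2}$, with markings $N\cup\{p,q\}$, where $N=\{n_1,\dots,n_r\}$. For a set $A$ of markings and $x\in A$, let $\psi_x^A$ be the pullback of the cotangent class at $x$ from $\Mbar_{h,A}$. The part of $\Mbar_{h,r+2}$ lying over $\M_{h,r}$ maps birationally to the fiber square of the universal curve. Under this map $\psi_p$, $\psi_q$ and $\Theta$ pull back to $\psi_p^{N\cup p}$, $\psi_q^{N\cup q}$ and $\frac12(\psi_p^{\{p,q\}}+\psi_q^{\{p,q\}})$. Hence
\begin{equation}\label{eq:integral}
\ell(I(a,b,c))=2^{-c}\int\lambda_h\lambda_{h-1}\,(\psi_p^{N\cup p})^a(\psi_q^{N\cup q})^b\big(\psi_p^{\{p,q\}}+\psi_q^{\{p,q\}}\big)^c\prod_{l\ge2}\psi_{n_l}^N .
\end{equation}

The Hodge bundle and all the classes $\psi_x^A$ are nef \cite[\S4]{Ko}. The class $\lambda_h\lambda_{h-1}$ is a Schur polynomial in the Chern classes of the Hodge bundle. By the Fulton--Lazarsfeld inequalities for nef bundles \cite[\S2]{DPS}, applied on a finite cover, its product with nef divisors has nonnegative degree on every subvariety. Thus \eqref{eq:integral} is nonnegative. For the same reason, the integral does not increase when a nef factor $D$ is replaced by a nef factor $D'$ with $D-D'$ effective or nef.

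If $x\in A'\subset A$, then $\psi_x^A-\psi_x^{A'}$ is a sum of boundary divisors, so it is effective. Suppose that $a\ge1$ and $b=1$, so that $a+c=h$. Replacing factors one at a time, we find that \eqref{eq:integral} is at least
\[2^{-c}\int\lambda_h\lambda_{h-1}\,(\psi_p^{\{p\}})^{h-1}\,\psi_p^{\{p,n_1\}}\,\psi_q^{\{q\}}\prod_{l\ge2}\psi_{n_l}^{\{n_l\}}.\]
Forgetting each of $q,n_2,\dots,n_r$ contributes a factor $2h-2$. Forgetting $n_1$ then contributes a factor $1$. We are left with $2^{-c}(2h-2)^r$ times Faber's integral \cite{Fa}
\[\int_{\Mbar_{h,1}}\psi_p^{h-1}\lambda_h\lambda_{h-1}=\frac{|B_{2h}|}{2^{2h-1}(2h-1)!!\,2h},\]
where $B_{2h}$ is the Bernoulli number. This is positive.
\end{proof}

Since $\psi$ has degree $2h-2+r$ on the fibers of $C$, formula \eqref{eq:fold} shows that on the double
\begin{equation}\label{eq:kappa}
\kappa_{h-1}=\frac{2}{2h-2+r}\,I(h,1,0)\qquad\text{when $h$ is odd.}
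\end{equation}

\section{The Euler class and $\tau_i$}\label{sec:euler}

In this section we prove Theorem~\ref{thm:vanish}. The class $K$ pulls back to zero on $\I_{g,1}$, so it suffices to prove the following dual statement.

\begin{theorem}\label{thm:divisible}
For $i\ge g$, every class in the image of $\tau_i^*$ is divisible by $K^{i-g+1}$ in $H^*(\I_{g,\ast})$.
\end{theorem}

The idea is that the linear systems $|(g+1)q|$ behave like a trivial family of pencils once $K$ is set to zero. These linear systems jump in dimension, so we embed them in a projective bundle.

\begin{proof}
Write $Y=\T_{g,\ast}$, and let $\rho\colon\mathcal C\to Y$ be the universal Riemann surface, with its section $q$. The map $J\colon\mathcal C\to T^{2g}$ sends $q$ to the origin.

Choose a basis $x_1,\dots,x_{2g}$ of $H^1(T^{2g})$, and adjoin anticommuting variables $t_1,\dots,t_{2g}$ of odd degree to all cohomology rings. Then $\xi=\sum x_lt_l$ is even. Put
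\[u_n=\rho_!(J^*\xi^n),\qquad F(z)=\sum_{n\ge2}(-1)^{n-1}\frac{u_n}{n}z^n.\]
We have $u_1=0$ for degree reasons. By \eqref{eq:dual}, the coefficients of $u_n$ with respect to the $t_l$ span the image of $\tau_{n-2}^*$. So we must show that $K^{n-g-1}$ divides $u_n$ when $n\ge g+2$.

\para{The linear system}
Fix $r\ge1$, put $e=g+r$, and choose $d\ge\max(e,2g-1)$. Then $\V=\rho_*\OO(dq)$ is a vector bundle of rank $d-g+1$. Let $\varpi\colon\PP\to Y$ be its bundle of lines, and put $\eta=c_1(\OO_\PP(1))$. A point of $\PP$ is an effective divisor linearly equivalent to $dq$. The universal divisor $\mathcal D\subset\PP\times_Y\mathcal C$ has class $\eta+d[q]$. Applying $J$ to the points of a divisor defines a map
\[\phi\colon\PP\to\Sym^d(T^{2g}).\]

The cohomology of $\Sym^d(T^{2g})$ is the symmetric part of the cohomology of $(T^{2g})^d$. For $b\in H^*(T^{2g})$, let $b^{(k)}$ be its pullback from the $k$th factor, and let $\tr b=\sum_k b^{(k)}$. Then
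\[\phi^*\tr b=\rho_!([\mathcal D]\cdot J^*b).\]
Indeed, it suffices to check this on the $d$th symmetric power of $\mathcal C$ over $Y$. It then suffices to check it on the $d$th fiber power, where the universal divisor is a sum of diagonals. If $b$ has positive degree then $[q]\cdot J^*b=0$, so
\[\phi^*\tr b=\eta\cdot\rho_!(J^*b).\]
Define classes $c_n$ on $\Sym^d(T^{2g})$ by $\sum c_nz^n=\prod_k(1+z\xi^{(k)})$. Newton's identities now give
\begin{equation}\label{eq:newton}
\sum_n\phi^*(c_n)z^n=\exp(\eta F(z)).
\end{equation}

\para{The relation}
Embed $\Sym^e(T^{2g})$ in $\Sym^d(T^{2g})$ by adding $d-e$ copies of the origin. For $n>e$ the class $c_n$ vanishes on this subcomplex, and hence on a neighborhood of it. Let $Z\subset\PP$ be the set of divisors containing $(d-e)q$. Since $\phi(Z)\subset\Sym^e(T^{2g})$, the class $\phi^*c_n$ vanishes on a neighborhood of $Z$.

On the other hand, $Z$ is the zero set of the tautological section of
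\[\OO_\PP(1)\otimes\varpi^*\rho_*\big(\OO(dq)/\OO(eq)\big).\]
So the Euler class of this bundle lifts to $H^*(\PP,\PP\setminus Z)$. The line bundle $q^*\OO(aq)$ has first Chern class $-aK$, so this Euler class is $\prod_{a=e+1}^d(\eta-aK)$. We conclude that
\begin{equation}\label{eq:relation}
\phi^*(c_n)\cdot\prod_{a=e+1}^d(\eta-aK)=0\qquad\text{for } n>e.
\end{equation}

\para{Pushing forward}
There is an exact sequence
\[0\to\OO_Y\to\V\to\rho_*(\OO(dq)/\OO)\to R^1\rho_*\OO\to0.\]
The last term is dual to the Hodge bundle, which is trivialized over Torelli space by the normalized differentials. Hence $c(\V)=\prod_{a=1}^d(1-aK)$.

By the projective bundle formula, $\varpi_!$ sends a polynomial $\Phi(\eta)$ to the coefficient of $\eta^{-1}$ in $\Phi(\eta)\,\eta^{g-1}/\prod_{a=1}^d(\eta-aK)$, expanded in powers of $\eta^{-1}$. Define numbers $\mu_{r,k}$ by $\prod_{a=1}^{g+r}(1-aT)^{-1}=\sum_k\mu_{r,k}T^k$, so that $\mu_{r,0}=1$. Then
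\[\varpi_!\Big(\eta^l\prod_{a=e+1}^d(\eta-aK)\Big)=\begin{cases}\mu_{r,l-r}K^{l-r}&l\ge r,\\0&l<r.\end{cases}\]
Together with \eqref{eq:newton} and \eqref{eq:relation}, this shows that
\[R_r(z)=\sum_{l\ge r}\frac{\mu_{r,l-r}}{l!}K^{l-r}F(z)^l\]
is a polynomial in $z$ of degree at most $g+r$. The sum is finite in each degree, because $z^2$ divides $F$.

The series $K^{r-1}R_r$, for $r\ge1$, are rational combinations of the series $K^{l-1}F^l$, for $l\ge1$. The matrix of coefficients is triangular with diagonal entries $1/r!$. Inverting it, we find rational numbers $b_r$ with
\[F=\sum_{r\ge1}b_rK^{r-1}R_r.\]
Only the terms with $r\ge n-g$ contribute to the coefficient of $z^n$. So $K^{n-g-1}$ divides $u_n$ for $n\ge g+2$.
\end{proof}

\section{The image and kernel of $\tau_i$}\label{sec:image}

\subsection{Proof of Theorem~\ref{thm:surj}}

The tools of \S\ref{sec:tools} deal directly with even degrees.

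\begin{proposition}\label{prop:even}
Let $m\ge0$ be even, let $j\ge1$, and suppose that $i=m+2j-2$ is at least $2$. Let $\varepsilon\in\{0,1\}$ have the parity of $j$. If $i+2\varepsilon\le g$, then the map
\[\theta^jP^m\to H^{i+2\varepsilon-2}(\I_g),\qquad w\mapsto\pi_!\big(K^\varepsilon\tau_i^*(w)\big)\]
is nonzero.
\end{proposition}

\begin{proof}
Put $h=i/2+\varepsilon$, $r=g-2h+1$ and $c=m/2$. Then $r\ge1$ and $j+\varepsilon+c=h+1$. If $h=1$ then $(m,j)=(0,2)$, and the result is \eqref{eq:tau2}. So assume that $h\ge2$.

Put $W=\theta^jP^m$. The universal $S_g$--bundle gives a class
\[\alpha=\iint K_q^\varepsilon\,\delta_W\in H^{2h-2}(\Mod_g;W^*),\]
whose restriction to $\I_g$ is the map in the statement. We have $2h-2\le g-2$. By Propositions~\ref{prop:test} and~\ref{prop:double}, it suffices to show that $\alpha$ is nonzero on the double $E\to B$ with parameters $h$ and $r$.

Let $\nu\in\bwedge^2H^*$ be the pullback under $f$ of the intersection form of $S_h$. It is fixed by the monodromy of $E$. It lies in the exterior square of an isotropic subspace, so $\nu^c\in P^m$. Thus $w=\theta^j\nu^c$ is an invariant vector in $W$.

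The properties that characterize $\delta$ show that $f_*\delta$ is the pullback under $f\times f$ of the corresponding class for $C$. So \eqref{eq:morita}, applied to $C$, gives $\delta(\nu)=(f\times f)^*\Theta$.

First suppose that $c\ge1$. By \eqref{eq:powers} we have $\delta(w)=s^j(f\times f)^*\Theta^c$. Expand $s^j$ and apply \eqref{eq:fold2}. Since $j+\varepsilon$ is even, we get
\[\langle\alpha,w\rangle=2^{2-j}\sum_{\substack{1\le a\le j\\ a\text{ odd}}}\binom ja\,I(a,\,j+\varepsilon-a,\,c).\]
By Proposition~\ref{prop:positive}, the functional $\ell$ is nonnegative on every term, and it is positive on the term with $a=j+\varepsilon-1$. Hence $\langle\alpha,w\rangle\ne0$.

If $c=0$, then \eqref{eq:powers} contributes one more term, namely $\iint K_q^\varepsilon\Delta s^{j-1}=\kappa_{h-1}$. Here $h=j+\varepsilon-1$ is odd, so $\ell$ is positive on this term by \eqref{eq:kappa}. Again $\langle\alpha,w\rangle\ne0$.
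\end{proof}

Odd degrees reduce to even ones by exchanging $p$ and $q$. The same symmetry is used in \cite[Theorem 4.2]{CF}.

\begin{lemma}\label{lem:odd}
Let $i$ be odd. If $\tau_i^*(w)=0$, then $\pi_!\tau_{i+1}^*(w\wedge y)=0$ for all $y\in H^*$.
\end{lemma}

\begin{proof}
We work over $\T_g$. The class $\widetilde y=(2g-2)^{-1}\int_qK_q\delta(y)$ on $\T_{g,\ast}$ restricts to $y$ on each fiber. The uniqueness of $\delta$ therefore gives $\delta(y)=\widetilde y_p-\widetilde y_q$. Exchanging $p$ and $q$ preserves $\iint$. It negates $\delta(w)$, since $w$ has odd degree. Hence
\[\iint\delta(w)\delta(y)=-2\iint\delta(w)\,\widetilde y_q=\pm2\,\pi_!\big(\tau_i^*(w)\,\widetilde y\big)=0.\qedhere\]
\end{proof}

We can now prove the theorem. Let $1\le i<2\lfloor g/2\rfloor$, and let $W=\theta^jP^m$ be a summand of $\bwedge^{i+2}H^*$. We must show that $\tau_i^*(W)\ne0$. If $j=0$, then $i+2\le g$, and this is part of \cite[Theorem 1.2]{CF}. So let $j\ge1$.

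If $i$ is even, then $i+2\le g$, and Proposition~\ref{prop:even} applies for both parities of $j$.

Suppose that $i$ is odd, so that $m$ is odd and $i+1\le g$. The subspace $P^m\wedge H^*$ contains $P^{m+1}$. It also contains $\theta P^{m-1}$, because in a symplectic basis $x_l,y_l$ we have
\[\theta\wedge x_1\wedge\dots\wedge x_{m-1}=\sum_{l\ge m}(x_1\wedge\dots\wedge x_{m-1}\wedge x_l)\wedge y_l.\]
So $W\wedge H^*$ contains both $\theta^jP^{m+1}$ and $\theta^{j+1}P^{m-1}$. One of the exponents $j$ and $j+1$ is even. Proposition~\ref{prop:even}, in degree $i+1$ and with $\varepsilon=0$, shows that $\pi_!\tau_{i+1}^*$ is nonzero on the corresponding summand. By Lemma~\ref{lem:odd}, $\tau_i^*(W)\ne0$.

The assertion about $i=2\lfloor g/2\rfloor$ is Proposition~\ref{prop:even} with $\varepsilon=0$. \qed

\subsection{Proof of Corollary~\ref{cor:mmm}}

Let $g\ge2k+2$, and take the double with $h=k+1$ and $r=g-2h+1$. By \eqref{eq:kappa} and Proposition~\ref{prop:positive}, the class $\kappa_k$ is nonzero on it. Since $2k\le g-2$, Proposition~\ref{prop:test} shows that $\kappa_k$ is nonzero on $\I_g$.

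Now let $g\le 2k$. Formula \eqref{eq:trivial} says that $\tau_{2k}^*(\theta^{k+1})\equiv2^{-k-1}\kappa_k$ modulo $K$. The left side is divisible by $K$, by Theorem~\ref{thm:divisible} if $k<g$ and because $\theta^{k+1}=0$ otherwise. So $\kappa_k$ vanishes on $\I_{g,1}$. \qed

\subsection{Proof of Theorem~\ref{thm:kernel}}

The Gysin map $\pi^!\colon H_k(\I_g)\to H_{k+2}(\I_{g,\ast})$ is equivariant. It is injective, because $\pi_*(K\cap\pi^!\sigma)=(2g-2)\sigma$. The case $i=2$ of the theorem is in \cite[Theorem 1.1]{CF}. For $i=3$, the nonzero subspace $\pi^!H_1(\I_g)$ lies in $\ker\tau_3$ by \cite[Theorem 4.2]{CF}.

It remains to treat $g\ge4$ and $4\le i\le g+u$, where $u=\lfloor(g-1)/3\rfloor$. Let $\omega\in\bwedge^2H$ be the symplectic element, and let
\[\tau_J\colon\I_g\to U=\bwedge^3H/(\omega\wedge H)\]
be the Johnson homomorphism. We use two of its values.
\begin{enumerate}
\item Suppose that two curves of homology class $c$ cobound a subsurface. Then their bounding pair map has image $\pm\omega'\wedge c$, where $\omega'$ is the symplectic element of a maximal symplectic subspace of the homology of that subsurface \cite{JoA}.
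\item A four-holed sphere with connected complement supports a \emph{simply intersecting pair map}, which is the commutator of the twists about two curves that meet twice. Its image is $\pm a_1\wedge a_2\wedge a_3$, where the $a_l$ are the classes of three of the boundary curves (\cite[Proposition 3.4]{Chi}, \cite[Proposition 6.4]{Chu}).
\end{enumerate}

Put $b=g-1-2u$. Choose $b$ disjoint nonseparating curves, all of class $c$, which cut $S_g$ into a ring of $b$ pieces with two boundary components each. Arrange that $u$ of the pieces have genus $3$ and that the others have genus $1$.

Cut each piece of genus $3$ into three four-holed spheres $L_1,L_2,L_3$ as follows. The spheres $L_1$ and $L_2$ share two curves, $L_2$ and $L_3$ share two curves, and $L_3$ and $L_1$ share one. The remaining boundary curves of $L_1$ and $L_3$ form the boundary of the piece. With suitable orientations, the shared curves have classes
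\[x,\ z-x;\qquad y,\ z-y;\qquad z-c,\]
where $x,y,z,c$ are independent and span an isotropic subspace. So $L_1$, $L_2$ and $L_3$ support simply intersecting pair maps whose images are, up to sign,
\begin{equation}\label{eq:sips}
z\wedge x\wedge c,\qquad z\wedge x\wedge y,\qquad z\wedge y\wedge c.
\end{equation}

Take these $3u$ maps, together with the bounding pair maps of the first $b-1$ pieces. This gives $3u+b-1=g+u-2$ commuting elements of $\I_g$.

Choose a symplectic basis of $H$ that contains $c$, all the classes $x,y,z$, and a maximal symplectic system from each piece. The images of our elements are then weight vectors for the diagonal torus. The vectors \eqref{eq:sips} have pairwise distinct weights, none of which is a weight of $H$. The bounding pair maps give the vectors $\pm\omega_l\wedge c$ for $l<b$, where $\omega_l$ belongs to the $l$th piece. These all have the weight of $c$. They are independent modulo $\omega\wedge c=\sum_{l\le b}\omega_l\wedge c$. Hence all $g+u-2$ images are linearly independent in $U$.

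Choose $i-2$ of our elements, including the first and third in \eqref{eq:sips} for one piece. Their abelian cycle in $H_{i-2}(\I_g)$ maps under $\tau_J$ to a nonzero weight vector in $\bwedge^{i-2}U$. The coordinate of its weight corresponding to $c$ is at least $2$. But every weight of $\bwedge^{i+2}H$ has all its coordinates in $\{0,\pm1\}$. So $H_{i-2}(\I_g)$ has a quotient that is not a subquotient of $\bwedge^{i+2}H$. Thus $\tau_i\circ\pi^!$ is not injective, and neither is $\tau_i$. \qed

\para{Remark}
For $g=4$, the three maps in \eqref{eq:sips} detect a nonzero triple cup product of classes in $H^1(\I_4)$, of weight $(3,2,2,2)$. We do not see how to reconcile this with the genus $4$ case of the Gorenstein property stated in \cite{PTY}, which would force this product to vanish. The argument above uses only the two quoted values of $\tau_J$, and the other results of this paper are independent of it.

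\end{document}
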